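# Six points on three concurrent lines: a short proof of the monodromy theorem for cubic surfaces with automorphism group $C_2$

Claude

*Autonomous unpublished manuscript*

**Abstract.** Landi computed the monodromy of the 27 lines over the locus of smooth cubic surfaces with automorphism group $C_2$, on both the moduli stack and the coarse moduli space. We give a short proof from the blow-up model of a cubic surface. The Galois closure of the cover is parametrized by six points on three parallel lines, and is therefore connected. The proof works in every characteristic other than 2.

## 1. Introduction

Let $k$ be an algebraically closed field of characteristic $\ne 2$. Let $\mathcal M$ be the moduli stack of smooth cubic surfaces over $k$, and let $\mathcal L\to\mathcal M$ be the finite étale cover given by the 27 lines. Let $\mathcal M^{=C_2}$ be the reduced, locally closed substack of surfaces with $\operatorname{Aut}(S)\simeq C_2$. Write
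$$\mathcal F^{=C_2}:\mathcal L|_{\mathcal M^{=C_2}}\longrightarrow \mathcal M^{=C_2}$$
for the restricted cover, and $\mathrm F^{=C_2}$ for the induced cover of coarse moduli spaces. The *monodromy group* of a cover is the image of the fundamental group of the base in the permutation group of a fibre.

**Theorem** (Landi [La, Theorem 1.1] for $k=\mathbb C$). *Let $H\subset W(E_6)$ be the stabilizer of a tritangent plane. Then*
$$\operatorname{Mon}_{\mathcal F^{=C_2}}= H\simeq \mathrm{GO}_4^+(3),\qquad \operatorname{Mon}_{\mathrm F^{=C_2}}\simeq H/Z(H)\simeq\mathrm{PGO}_4^+(3).$$

Here $\mathrm{GO}_4^+(3)$ is the orthogonal group of a nondegenerate quadratic form of Witt index 2 on $\mathbb F_3^4$, and $\mathrm{PGO}_4^+(3)$ is its quotient by its centre.

### Previous work

Landi [La] bounds the monodromy above by $H$, and then constructs elements by specializing to more symmetric surfaces. His argument uses:

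- the theory of stacks of objects with a group action;
- a separate monodromy computation for $\mathfrak S_3\times C_2$-surfaces, in which the lines are solved for explicitly;
- a surface with an automorphism of order 8;
- the normal subgroup structure of $\mathrm{PGO}_4^+(3)$.

Pichon-Pharabod and Telen [PT] obtain the group of order 1152 for the linear system of cubics invariant under a reflection, by certified numerical integration of periods. Brazelton, Landi and Raman [BLR] treat all eleven automorphism groups over $\mathbb C$ case by case. They use a general comparison of four notions of monodromy, and verify group-theoretic assertions in GAP. The group $C_2$ is their last case [BLR, Proposition 5.24].

### What is new

We exhibit the Galois closure directly. This gives the upper and lower bounds at once, and reduces the coarse statement to the same geometric fact. No monodromy element is constructed, no other stratum is studied, and no computer or list of subgroups is used. The proof also extends the theorem to odd characteristic.

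The contribution is this route to the theorem; the ingredients are classical. The Eckardt divisors in the moduli space of marked cubic surfaces were studied by Naruki [Na] and van Geemen [vG]. Their irreducibility, with the six-point argument adapted in Proposition 2, appears in Dolgachev–van Geemen–Kondō [DGK]. The facts about involutions in Lemma 1 are known [Do, DD], as is the structure of $H$. Deducing monodromy from the irreducibility of a parameter space is a standard idea, used by Harris [Hs]. We prove everything we need beyond the general facts in §2, and use no result of [La], [PT] or [BLR].

## 2. Standard facts

**(A) Lines** ([Ha, V.4], [Do, §9.1], [DD, §2]). Smooth cubic surfaces are exactly the blow-ups of $\mathbb P^2$ at six points $p_1,\dots,p_6$ in *general position*: distinct, no three collinear, and not all on a conic. Their automorphisms are induced by linear maps of $\mathbb P^3$.

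The 27 lines are the exceptional curves $E_i$, the strict transforms $F_{ij}$ of the lines $p_ip_j$, and the strict transforms $G_j$ of the conics through five of the points. Each line has self-intersection $-1$ and meets ten others.

Let $\Lambda$ be the set of these 27 symbols. Let $W=W(E_6)$ be the group of permutations of $\Lambda$ preserving intersection numbers. It has order 51840 and acts by isometries on the Picard lattice $\mathbb Z^7$.

A *trio* is a set of three lines forming a plane section, that is, the lines of a tritangent plane. There are 45 trios, and $W$ permutes them transitively. We fix
$$T=\{F_{12},F_{34},F_{56}\},\qquad H=\operatorname{Stab}_W(T),\qquad |H|=51840/45=1152 .$$

**(B) Markings** ([Ha, V.4], [Do, §9.4]). A *marking* of $S$ is a bijection from $\Lambda$ to the lines of $S$ that preserves intersection numbers. Every marking comes from a blow-up presentation as in (A). Marked surfaces have a fine moduli space $N$, the variety of ordered sextuples in general position modulo $\mathrm{PGL}_3$. The group $W$ acts simply transitively on the markings of a given surface, so
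$$\mathcal M=[N/W],\qquad \mathcal L=[(N\times\Lambda)/W].$$
The stabilizer in $W$ of a marked surface $S$ is $\operatorname{Aut}(S)$, acting on the lines.

**(C) Covers** ([No] for stacks). Let $P\to X$ be a connected torsor under a finite group $\Gamma$. Then $\pi_1(X)\to\Gamma$ is surjective. Hence, for a finite $\Gamma$-set $A$, the monodromy group of the associated cover $[(P\times A)/\Gamma]\to X$ is the image of $\Gamma$ in $\operatorname{Sym}(A)$.

Finally, $\mathcal M^{=C_2}$ is nonempty, as the statement of the theorem presupposes. See [DD, Theorem 1.1] for all characteristics.

## 3. Involutions

A trio on $S$ is an *Eckardt trio* if its three lines pass through one point.

**Lemma 1.** *Let $S$ be a smooth cubic surface.*

(a) *An Eckardt trio $R$ determines an involution $\sigma$ of $S$ that preserves each line of $R$ and no other line. Each line $\ell\notin R$ meets exactly one line $t(\ell)\in R$, and $\{t(\ell),\ell,\sigma\ell\}$ is a trio.*

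(b) *If $|\operatorname{Aut}(S)|=2$, then $S$ has exactly one Eckardt trio.*

*Proof.* (a) Choose coordinates $(x:y:z:w)$ in which the plane of $R$ is $x=0$ and the common point is $p=(0:0:0:1)$. The equation of $S$ does not involve $w$ when $x=0$, so it has the form
$$x\bigl(aw^2+w\,l(x,y,z)\bigr)+g_0(x,y,z)=0.$$
Smoothness at $p$ gives $a\neq0$. Completing the square, we obtain
$$xw^2+g(x,y,z)=0 .$$
Let $\sigma$ be $w\mapsto -w$. It preserves every line and every plane through $p$. Any other invariant line lies in the plane $w=0$.

The curve $w=g=0$ is smooth, since a singular point of it would be singular on $S$. So it contains no line. A line of $S$ through $p$ lies in the tangent plane $x=0$, and so belongs to $R$. Thus the invariant lines of $S$ are exactly those of $R$.

A line $\ell\notin R$ has intersection number 1 with the plane section $R$, so it meets exactly one $t(\ell)\in R$. The plane spanned by $\ell$ and $t(\ell)$ contains $p$, hence is invariant. It therefore contains the three distinct lines $t(\ell)$, $\ell$ and $\sigma\ell$.

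(b) By (a), distinct Eckardt trios give distinct involutions, so there is at most one.

For existence, lift the involution of $S$ to a linear map $\tau$ with $\tau^2=1$. It multiplies the cubic equation $f$ by $\pm1$. Replacing $\tau$ by $-\tau$ if necessary, we may assume that $f$ is invariant. In suitable coordinates there are three cases.

- *$\tau$ negates $y,z,w$.* Then $x$ divides $f$, which is impossible.

- *$\tau$ negates $z,w$.* Then $f=c(x,y)+xq_1(z,w)+yq_2(z,w)$. A common zero of the quadratic forms $q_1,q_2$ would give a singular point $(0:0:z:w)$. So $(q_1:q_2)$ is a double cover $\mathbb P^1\to\mathbb P^1$. Put its two ramification points at $z=0$ and $w=0$. Then $q_1,q_2$ are linear combinations of $z^2,w^2$. Both $z\mapsto-z$ and $w\mapsto-w$ now preserve $S$, contradicting $|\operatorname{Aut}(S)|=2$.

- *$\tau$ negates only $w$.* Then $f=w^2l(x,y,z)+g(x,y,z)$, and $l\ne0$ by smoothness. The plane $l=0$ cuts $S$ in three lines through $(0:0:0:1)$. They are distinct, because plane sections of a smooth cubic surface are reduced. They form an Eckardt trio. ∎

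## 4. The Galois closure

Let $N_2\subset N$ be the locally closed subvariety where the stabilizer has order 2. Let $D\subset N_2$ be the closed subvariety where $T$ is an Eckardt trio.

By Lemma 1(b), $N_2$ is the disjoint union of the 45 closed subsets $\gamma D$, for $\gamma\in W/H$. In particular $D\neq\emptyset$, and (B) identifies $\mathcal F^{=C_2}$ with
$$[(D\times\Lambda)/H]\longrightarrow[D/H].\tag{1}$$

**Proposition 2.** *$D$ is irreducible.*

*Proof.* Let $B\subset\mathbb A^6$ be the open set of $(a_1,\dots,a_6)$ for which the points
$$(-1,a_1),\ (-1,a_2),\qquad (0,a_3),\ (0,a_4),\qquad (1,a_5),\ (1,a_6)$$
of $\mathbb A^2\subset\mathbb P^2$ are in general position. Blowing them up gives a morphism $\varphi:B\to N$.

For any six points in general position, the lines $p_1p_2$, $p_3p_4$, $p_5p_6$ are distinct and meet one another away from the six points. So $T$ is an Eckardt trio exactly when these three lines of $\mathbb P^2$ are concurrent.

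Any three distinct concurrent lines can be moved to the parallel lines $x=-1,0,1$. The only point at infinity on these lines is their common point, so the six points then lie in $\mathbb A^2$. Thus $\varphi(B)$ is exactly the locus where $T$ is an Eckardt trio.

By Lemma 1(a), every surface in $\varphi(B)$ has an involution. Hence $\varphi^{-1}(D)$ is defined by the condition that the stabilizer have order at most 2. This condition is open, since each element of $W$ has a closed fixed locus in $N$. So $D$ is the image of a nonempty open subset of $\mathbb A^6$. ∎

**The stack.** By Proposition 2, $D\to[D/H]$ is a connected $H$-torsor. The group $H$ acts faithfully on $\Lambda$, so (1) and (C) give
$$\operatorname{Mon}_{\mathcal F^{=C_2}}=H.\tag{2}$$

**The coarse space.** Lemma 1(a) describes the action of $\sigma$ on $\Lambda$ using only $T$ and the incidences of the lines. So all points of $D$ have the same stabilizer $\langle\sigma\rangle\subset H$. This subgroup is normal of order 2, hence central, and $\overline H=H/\langle\sigma\rangle$ acts freely on $D$.

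Put $\overline\Lambda=\Lambda/\langle\sigma\rangle$, a set of $3+12$ elements. Passing to coarse spaces in (1) gives
$$(D\times\overline\Lambda)/\overline H\longrightarrow D/\overline H .$$
This is the cover associated with the connected $\overline H$-torsor $D\to D/\overline H$. By (C),
$$\operatorname{Mon}_{\mathrm F^{=C_2}}=\operatorname{im}\bigl(H\to\operatorname{Sym}(\overline\Lambda)\bigr).\tag{3}$$

## 5. Identifying the groups

**Lemma 3.** *There is an isomorphism $H\simeq\mathrm{GO}_4^+(3)$ taking $\sigma$ to $-1$. The centre of $H$ and the kernel of its action on $\overline\Lambda$ both equal $\langle\sigma\rangle$.*

*Proof.* Fix a marked surface $S$ in $D$. Let $V$ be the orthogonal complement of the three lines of $T$ in $\operatorname{Pic}(S)\otimes\mathbb F_3$, with the form $\langle a,b\rangle=-a\cdot b$. The intersection matrix of $T$ has determinant $4\neq 0$ in $\mathbb F_3$, so $\dim V=4$. The group $H$ acts on $V$ by isometries.

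For each of the 24 lines $\ell\notin T$, put
$$v_\ell=\ell-\sigma\ell\in V.$$
Then $v_{\sigma\ell}=-v_\ell$, and $hv_\ell=v_{h\ell}$ for $h\in H$. For $\ell,m\notin T$ we have
$$\langle v_\ell,v_m\rangle=\ell\cdot m-\ell\cdot\sigma m\ \text{ in }\mathbb F_3,\qquad \ell\cdot m+\ell\cdot\sigma m=1-\ell\cdot t(m)\ \text{ in }\mathbb Z .$$
The first identity uses $-2=1$ in $\mathbb F_3$. The second holds because $\{t(m),m,\sigma m\}$ is a plane section. Together they give
$$\langle v_\ell,v_m\rangle=\begin{cases}1& \text{if } m=\ell,\\ 0&\text{if } t(m)=t(\ell)\text{ and }m\ne\ell,\sigma\ell,\\ \pm1&\text{if } t(m)\neq t(\ell).\end{cases}$$

The 24 lines fall into three classes of eight, according to the value of $t(\ell)$. Each class gives an orthonormal basis of $V$ together with its negatives. A vector $v_\ell$ has one nonzero coordinate in the basis of its own class, and four in the basis of either other class. Hence the 24 vectors $v_\ell$ are distinct.

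An element of $H$ acting trivially on $V$ therefore fixes every $\ell\notin T$, and so also every $t(\ell)$. Thus $H\to\mathrm O(V)$ is injective. It sends $\sigma$ to $-1$.

In an orthonormal basis the quadratic form is $x_1^2+x_2^2+x_3^2+x_4^2$. The vectors $(1,1,1,0)$ and $(1,-1,0,1)$ span a totally isotropic plane, so $\mathrm O(V)=\mathrm{GO}_4^+(3)$.

A vector has norm 1 exactly when it has one or four nonzero coordinates. There are $8+16=24$ such vectors, so they are precisely the $v_\ell$. Every orthonormal basis must then lie in a single class. Counting ordered orthonormal bases gives
$$|\mathrm O(V)|=3\cdot(8\cdot6\cdot4\cdot2)=1152=|H|.$$
Hence $H\simeq\mathrm O(V)$.

If $h\in H$ acts trivially on $\overline\Lambda$, then $hv=\pm v$ for every $v$ of norm 1. The same holds if $h$ is central, since $h$ then commutes with the reflection in $v$. In either case $h$ is diagonal in an orthonormal basis and has $(1,1,1,1)$ as an eigenvector, so $h=\pm1$. Conversely, $\sigma=-1$ is central and acts trivially on $\overline\Lambda$. ∎

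Equations (2) and (3), together with Lemma 3, prove the Theorem. ∎

## 6. Two remarks

Neither remark is needed for the proof.

**The extension does not split.** The element $\sigma=-1$ is the square of the isometry $(x_1,x_2,x_3,x_4)\mapsto(-x_2,x_1,-x_4,x_3)$. So every homomorphism $H\to C_2$ kills $\sigma$. This recovers Landi's observation that the central extension
$$1\to C_2\to\operatorname{Mon}_{\mathcal F^{=C_2}}\to\operatorname{Mon}_{\mathrm F^{=C_2}}\to1$$
does not split.

**A step in the original argument.** The proof in the July 2025 version of [La] starts from a subgroup $(\mathfrak S_3\times C_2)^2$ of $H$, and this step needs correction. Since $\mathrm{PGO}_4^+(3)$ contains $A_4\times A_4$, the group $H$ has at least 16 Sylow 3-subgroups. These have order 9, and their normalizers have order at most $1152/16=72$. But $(\mathfrak S_3\times C_2)^2$ has order 144 and a normal subgroup of order 9, so it cannot embed in $H$. The proof above is independent of that step.
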